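# A short proof of the dimension-free continuity bound for entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Kontorovich, Koolyk and Wolfer bounded the difference between the entropies of two distributions on a countable set in terms of their distance and their moments of information. We prove a stronger inequality in a few lines, using only monotonicity of the logarithm, the inequality $1+\log s\le s$, and Hölder's inequality. It requires a moment of only one distribution, and the distributions need not be close. In a supplement, we determine the asymptotic modulus of continuity in $\ell_p$ for $p>1$, which answers a question of the same authors.

## 1. The known theorem and the new statement

Logarithms are natural. Let $\eta(x)=x\log(1/x)$, with $\eta(0)=0$. Fix $\alpha>1$. For probability distributions $\mu,\nu$ on $\mathbb N$, write

$$
H(\mu)=\sum_i\eta(\mu_i),\qquad
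M(\mu)=\sum_{i:\,\mu_i>0}\mu_i\log^\alpha\frac1{\mu_i},
$$

$$
\varepsilon=\|\mu-\nu\|_1,\qquad \delta=\|\mu-\nu\|_\infty .
$$

Here $M$ is the $\alpha$th moment of information, denoted $\mathrm H^{(\alpha)}$ in [1]. Since $H\le 1+M$, a finite moment implies finite entropy.

The following is the main theorem of [1], with all the refinements in its arXiv version.

**Theorem A** (Cohen, Kontorovich, Koolyk and Wolfer [1, Theorem 1]). *Let $M(\mu),M(\nu)<\infty$. Then*

$$
\begin{aligned}
|H(\mu)-H(\nu)|
&\le \varepsilon^{1-1/\alpha}\bigl(2b^\alpha+M(\mu)+M(\nu)\bigr)^{1/\alpha}\\
&\le \varepsilon^{1-1/\alpha}\bigl(2b+M(\mu)^{1/\alpha}+M(\nu)^{1/\alpha}\bigr)
\end{aligned}
\tag{1}
$$

*in each of the following cases:*

- *(a) $\delta<e^{-\alpha}$ and $b=e\,\delta^{1/\alpha}\log(1/\delta)$, read as $0$ when $\delta=0$;*
- *(b) $\delta<1/2$ and $b=\alpha$.*

*Moreover, $H$ is uniformly continuous in $\ell_1$ on each class $\{M\le h\}$.*

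The continuity clause is printed in [1] for the union $\{M<\infty\}$. It has to be read with $h$ fixed, as in the discussion that follows it there. On the union it is false, as Section 4 shows.

We prove the following stronger result.

**Theorem 1.** *If $M(\mu)<\infty$, then for every distribution $\nu$,*

$$
H(\mu)\le H(\nu)+\varepsilon^{1-1/\alpha}\bigl(M(\mu)+\delta\bigr)^{1/\alpha}.
\tag{2}
$$

Compared with (1), the restriction on $\delta$ disappears, the term $2b^\alpha$ becomes $\delta$, and only the moment of the distribution with larger entropy is needed.

**Previous work.** The proof in [1] is the only proof of Theorem A that I know of. It builds on the classical finite-alphabet argument in Cover and Thomas [2, Theorem 17.3.3]. Related bounds use different hypotheses:

- Sason [3] uses maximal coupling to obtain finite-alphabet bounds in terms of both $\varepsilon$ and $\delta$. He also treats the case where one alphabet is infinite.
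- Xu [4] uses variances of the information, with the $\chi^2$ divergence in place of $\varepsilon$.
- Shirokov [5] proves one-sided bounds in which only one distribution is constrained. Becker, Datta, Jabbour and Shirokov [6] obtain the optimal bound of this kind under a linear constraint $\sum_i\mu_iE_i\le E$.

I take the one-sided viewpoint from [5, 6], and the use of Hölder's inequality with weights $|\mu_i-\nu_i|$ from [1]. The new step is the choice of the sequence $f_i$ below. The proof uses no result from these works.

## 2. The proof

**Proof of Theorem 1.** Put $d_i=|\mu_i-\nu_i|$ and define $f_i\ge0$ as follows.

If $\mu_i>\nu_i$, let $f_i=\log(1/\mu_i)$. Since $\eta(\nu_i)\ge\nu_i\log(1/\mu_i)$ and $d_i\le\mu_i$,

$$
\eta(\mu_i)-\eta(\nu_i)\le d_if_i,
\qquad
d_if_i^\alpha\le\mu_i\log^\alpha\frac1{\mu_i}.
$$

If $\mu_i\le\nu_i$, let $f_i=\nu_i$. Since $1+\log s\le s$ and $d_i\le\delta$,

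$$
\eta(\mu_i)-\eta(\nu_i)=\int_{\mu_i}^{\nu_i}(1+\log s)\,ds\le d_if_i,
\qquad
d_if_i^\alpha\le\delta\nu_i .
$$

Summing gives $H(\mu)\le H(\nu)+\sum_i d_if_i$ and $\sum_i d_if_i^\alpha\le M(\mu)+\delta$. By Hölder's inequality,

$$
\sum_i d_if_i
\le\Bigl(\sum_i d_i\Bigr)^{1-1/\alpha}\Bigl(\sum_i d_if_i^\alpha\Bigr)^{1/\alpha}
\le\varepsilon^{1-1/\alpha}\bigl(M(\mu)+\delta\bigr)^{1/\alpha}.
\qquad\blacksquare
$$

**Proof of Theorem A.** By symmetry, assume $H(\mu)\ge H(\nu)$. In both cases $\delta\le b^\alpha$: in (a) because $\log(1/\delta)>1$, and in (b) because $\delta\le1<\alpha$. So (2) gives the first line of (1). The second line follows from subadditivity of $x\mapsto x^{1/\alpha}$. On $\{M\le h\}$, inequality (2) gives the uniform modulus of continuity $(h+1)^{1/\alpha}\varepsilon^{1-1/\alpha}$. $\blacksquare$

This completes the proof of the main theorem. Nothing below is needed for it.

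## 3. What has been simplified

The proof in [1] has three steps.

1. It imports from [2] the inequality $|\eta(x)-\eta(y)|\le\eta(|x-y|)$ for $|x-y|\le1/2$. This rests on a concavity argument and on the comparison $\eta(1-d)\le\eta(d)$ for $d\le1/2$.
2. It applies Hölder's inequality, which produces $\sum_i d_i\log^\alpha(1/d_i)$.
3. It proves a separate lemma [1, Lemma 1] to compare that sum with $M(\mu)+M(\nu)$. The lemma finds the maximum and the intervals of monotonicity of $z\log^\alpha(1/z)$. It then splits the atoms at the threshold $e^{-\alpha}$, counts the heavy ones, and estimates their contribution separately for cases (a) and (b).

The third step is needed because the first introduces $\log(1/d_i)$, whereas the moments involve $\log(1/\mu_i)$ and $\log(1/\nu_i)$.

In Section 2, $\log(1/d_i)$ never appears. Step 1 is replaced by two one-line estimates, and step 3 reduces to $d_i\le\mu_i$ and $d_i\le\delta$. There is no imported entropy inequality, auxiliary lemma, threshold or counting argument. One inequality covers both (a) and (b).

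## 4. Constants and the continuity clause

The same estimates give an additive bound. Over the indices with $\mu_i>\nu_i$, the $d_i$ sum to $\varepsilon/2$. Apply Hölder's inequality to those indices only. The remaining indices contribute at most $\sum_i\delta\nu_i=\delta$. Hence

$$
H(\mu)\le H(\nu)+(\varepsilon/2)^{1-1/\alpha}M(\mu)^{1/\alpha}+\delta .
\tag{3}
$$

**The constants in (3) are sharp.** Precisely, suppose that (3) always holds with its last two terms multiplied by constants $A$ and $B$. Then $A\ge1$, and if $A=1$ then $B\ge1$.

To see this, for $0<t<1$ and $N\in\mathbb N$ let

$$
\rho_{t,N}=\Bigl(1-t,\ \underbrace{t/N,\dots,t/N}_{N},\ 0,\dots\Bigr).
$$

Then

$$
\begin{aligned}
H(\rho_{t,N})&=t\log\frac Nt+\eta(1-t),\\
M(\rho_{t,N})&=t\log^\alpha\frac Nt+(1-t)\log^\alpha\frac1{1-t}.
\end{aligned}
\tag{4}
$$

Take $\mu=\rho_{t,N}$ and $\nu=(1,0,\dots)$, so that $\varepsilon/2=\delta=t$ and $H(\nu)=0$. Fix $t$ and let $N\to\infty$. Since $\alpha>1$,

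$$
t^{1-1/\alpha}M(\mu)^{1/\alpha}=t\log(N/t)+o(1).
$$

Comparison with (4) forces $A\ge1$. If $A=1$, it forces $B\ge\eta(1-t)/t$, which tends to $1$ as $t\to0$.

**Continuity requires a fixed moment bound.** In the same example, take $N=\lceil e^{1/t}\rceil$ and let $t\to0$. All the distributions have finite support, and $\|\mu-\nu\|_1=2t\to0$. But $H(\mu)\ge t\log N\ge1$, while $H(\nu)=0$. Thus $H$ is not continuous on $\{M<\infty\}$.

## 5. Supplement: the modulus of continuity in $\ell_p$

Theorem 3 of [1] states that $H$ is uniformly continuous on $\{M\le h\}$ in every $\ell_p$ norm. Its proof uses rearrangement and compactness and gives no rate. The remark following it asks how the modulus depends on the parameters.

Theorem 1 covers $p=1$. For $p>1$, a direct truncation gives both the continuity and its sharp rate. Truncation of the information is also used in [1, Proposition 1], for the bias of the plug-in estimator.

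Fix $h>0$ and $1<p\le\infty$, and let $1/p+1/q=1$. Define

$$
\omega(r)=\sup\bigl\{|H(\mu)-H(\nu)|:\ M(\mu),M(\nu)\le h,\ \|\mu-\nu\|_p\le r\bigr\},
$$

$$
c_\alpha=\max_{u\ge1}\frac{u-1}{u^\alpha}=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}.
$$

**Theorem 2.** *For all $r,L>0$,*

$$
\omega(r)\le c_\alpha hL^{1-\alpha}+(L+1)e^{L/q}\,r.
\tag{5}
$$

*As $r\to0$,*

$$
\omega(r)\sim\frac{c_\alpha h}{\bigl(q\log(1/r)\bigr)^{\alpha-1}}.
\tag{6}
$$

**Proof.** Write $u_+=\max(u,0)$. Let $g(x)=x(L+\log x)_+$ on $[0,1]$, with $g(0)=0$. This function is nonnegative, is $(L+1)$-Lipschitz, and vanishes on $[0,e^{-L}]$. For $0<x\le1$ and $u\ge0$,

$$
\eta(x)=Lx-g(x)+x\bigl(\log(1/x)-L\bigr)_+,
\qquad
0\le(u-L)_+\le c_\alpha L^{1-\alpha}u^\alpha .
$$

Sum the identity over the atoms of $\mu$ and of $\nu$, and subtract. The linear terms cancel, so

$$
H(\mu)-H(\nu)\le c_\alpha hL^{1-\alpha}+\sum_i\bigl(g(\nu_i)-g(\mu_i)\bigr).
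$$

A summand can be positive only if $\nu_i>e^{-L}$, and there are at most $e^L$ such indices. By Hölder's inequality, the sum of $|\mu_i-\nu_i|$ over them is at most $e^{L/q}r$. The Lipschitz bound and symmetry now give (5).

To prove (6), put $R=q\log(1/r)$ and fix $0<\theta<1$. With $L=\theta R$, the last term of (5) is $(L+1)r^{1-\theta}=o(R^{1-\alpha})$. Therefore

$$
\limsup_{r\to0}R^{\alpha-1}\omega(r)\le\theta^{1-\alpha}c_\alpha h .
$$

For the lower bound, set

$$
K=\lceil e^R\rceil,\qquad
N=\bigl\lceil e^{\alpha R/(\alpha-1)}\bigr\rceil,\qquad
t=\frac{\theta h}{\log^\alpha N}.
$$

For small $r$ we have $t\le1/2$. Take $\mu=\rho_{t,N}$ and $\nu=\rho_{t,K}$. Then

$$
\|\mu-\nu\|_p\le tN^{-1/q}+tK^{-1/q}\le2tr\le r .
$$

Since $t\to0$ and $\log(1/t)=o(\log N)$, formula (4) gives $M(\nu)\le M(\mu)\to\theta h<h$. The pair is therefore admissible for small $r$. Finally,

$$
H(\mu)-H(\nu)=t\log\frac NK
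\sim\theta h\Bigl(\frac{\alpha-1}{\alpha R}\Bigr)^{\alpha}\frac R{\alpha-1}
=\theta c_\alpha hR^{1-\alpha}.
$$

Letting $\theta\to1$ in both bounds proves (6). $\blacksquare$

## References

1. D. Cohen, A. Kontorovich, A. Koolyk and G. Wolfer, *Dimension-free empirical entropy estimation*, Advances in Neural Information Processing Systems 34 (2021). Statements and numbering here follow arXiv:2105.07408.
2. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
3. I. Sason, *Entropy bounds for discrete random variables via maximal coupling*, IEEE Transactions on Information Theory 59 (2013). arXiv:1209.5259.
4. A. Xu, *Continuity of generalized entropy and statistical learning*, arXiv:2012.15829.
5. M. E. Shirokov, *Close-to-optimal continuity bound for the von Neumann entropy and other quasi-classical applications of the Alicki–Fannes–Winter technique*, arXiv:2207.08791.
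6. S. Becker, N. Datta, M. G. Jabbour and M. E. Shirokov, *Optimal continuity bound for the von Neumann entropy under energy constraints*, arXiv:2410.02686.
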